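\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo,natbib}
\usepackage[margin=0.9in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Dynamic prices for markets with bilateral competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller posts item prices to buyers with gross-substitute valuations, who arrive in an unknown order and break ties arbitrarily. Whether she can always secure an efficient allocation is an open question, which we answer in part. When each item is contested by at most two buyers other than unit-demand buyers, the question for any number of buyers reduces to the case of two. The answer is positive if, wherever two such buyers compete, one of them has a quota valuation with at most one quota that efficiency leaves undecided.
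\end{abstract}

\section{Introduction}

Competitive prices support an efficient allocation, but they need not bring it about. A buyer who is indifferent among several bundles may take one that leaves the wrong items for those who come later. A seller who cannot dictate choices may instead revise her prices between arrivals. She has an \emph{optimal dynamic pricing} if she can reach an efficient allocation in this way for every arrival order and every resolution of ties.

\cite{CEFF16} showed that such a pricing exists for unit-demand buyers and asked whether it exists whenever valuations satisfy the gross substitutes condition of \cite{KC82}. The question is open even for two buyers with matroid rank valuations, where it is the subject of a conjecture of D\"utting and V\'egh. The closest work to ours is \cite{BKK21} (henceforth, BKK), who proved that conjecture when one matroid is a simple partition matroid and when both matroids are strongly base orderable.

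We consider markets with any number of buyers in which competition is \emph{bilateral}: leaving aside unit-demand buyers, the efficient allocations hesitate between at most two recipients for each item. Two buyers may compete for many items, and the graph of rivalries is unrestricted. We prove three results.
\begin{description}
\item[(i)] An optimal dynamic pricing exists if, among any two rivals who are not unit-demand, one has a quota valuation with at most one undecided quota (Theorem \ref{thm_quota}). A quota is undecided if some efficient allocations fill it and others do not. The remaining buyers may have arbitrary gross-substitute valuations.
\item[(ii)] If every two-buyer market with gross substitutes has an optimal dynamic pricing, then so does every such market with bilateral competition (Theorem \ref{thm_reduce}).
\item[(iii)] With matroid rank valuations, an optimal dynamic pricing exists if each item is valued by at most two buyers and, when there are two, one of them has a partition matroid (Theorem \ref{thm_rank}). Here no condition on efficient allocations is needed.
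\end{description}

These results do not settle the general question. They leave open both the unrestricted two-buyer case and markets in which three multi-item buyers contest the same item. They concern existence, and we make no claim about running time.

\subsection{Related literature}

Equilibria exist under gross substitutes (\citealp{KC82}, \citealp{GS99}). \cite{CEFF16} and \cite{HMRRV16} pointed out that equilibrium prices may fail to coordinate buyers. Most later positive results concern multi-demand buyers, who have a single quota on all items. \cite{BEF20} treated three such buyers, and \cite{BBS23} treated any number of buyers with quota two. \cite{PX22} extended these results to four buyers and to quota three. This literature often assumes that every efficient allocation fills every quota, in which case no quota is undecided. BKK allow an arbitrary matroid for one buyer, but their markets have only two buyers. Theorem \ref{thm_quota} contains the existence result for unit-demand buyers, and Theorem \ref{thm_rank} extends BKK's existence result for partition matroids to any number of buyers.

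We borrow three techniques. Resolving ties by a small perturbation of equilibrium prices is common to the papers above; BKK carried it out for weighted matroids and gross substitutes. Raising the value of unwanted choices in order to price them out, as in our Lemma \ref{lma_trim}, follows \cite{BBS23}. In Proposition \ref{prop_two} we fix one efficient allocation and take a second as far from it as possible. This is BKK's idea for partition matroids, which we restate with linear programming multipliers. The step from two buyers to many is Proposition \ref{prop_freeze}.

\subsection{Separating a buyer from her rivals}

Suppose Ina wants one item from $\{a,b\}$ and one from $\{c,d\}$, while Jon wants one from $\{b,c\}$ and one from $\{d,a\}$. Each satisfied want is worth one dollar. Efficiency requires that one of them receive $\{a,c\}$ and the other $\{b,d\}$. No prices make Ina strictly prefer $\{a,c\}$ and Jon strictly prefer $\{b,d\}$, because that would require $p_a<p_b<p_c<p_d<p_a$. The seller can nevertheless succeed by discounting $a$ and $c$. Whoever comes first takes both, so the two buyers are steered toward different efficient allocations.

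In a larger market, we let all buyers other than Ina play the part of Jon. We steer Ina toward one efficient allocation and the others toward those efficient allocations in which Ina receives a certain other bundle. Because each item that Ina contests has a single rival claimant, a discount on it creates no new conflict among the others. Their remaining ties concern only items that Ina does not contest, and we resolve those ties by the same construction on a smaller scale.

Section \ref{Sec_model} sets up the model. Section \ref{Sec_ties} isolates the ties at equilibrium prices and treats two buyers. Section \ref{Sec_scheme} builds the prices and states the theorems. The Appendix contains the proofs not given in the text.

\section{Model}\label{Sec_model}

\subsection{Dynamic pricing}

A \textbf{market} has a finite set $E$ of items and a finite set $I$ of buyers. Buyer $i$ has a monotone valuation $v_i:2^E\to\R$ with $v_i(\emptyset)=0$, known to the seller. For $p\in\R^E$ and $X\subseteq E$, write $p(X)=\sum_{e\in X}p_e$. We identify sets with their incidence vectors. Buyer $i$'s demand is
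\[
D_i(p)=\arg\max_{X\subseteq E}\{v_i(X)-p(X)\}.
\]
An \textbf{allocation} is a family $(X_i)_{i\in I}$ of disjoint bundles. It is \textbf{efficient} if it maximizes $\sum_i v_i(X_i)$, and \textbf{lean} if $v_i(X_i\setminus\{e\})<v_i(X_i)$ for all $i$ and all $e\in X_i$.

\begin{definition}\label{def_dynamic}
A market has an \textbf{optimal dynamic pricing} if there is $p\in\R_+^E$ such that, for every $i\in I$ and every $X\in D_i(p)$, some efficient allocation gives $X$ to $i$, and the market obtained by removing $i$ and $X$ has an optimal dynamic pricing. The condition is vacuous when there are no buyers.
\end{definition}

Buyer $i$ \textbf{contests} an item if she receives it in some, but not all, lean efficient allocations. She is a \textbf{unit-demand} buyer if $v_i(X)=\max_{e\in X}v_i(\{e\})$ for all nonempty $X$, and a \textbf{multi-item} buyer otherwise.

\begin{definition}
A market has \textbf{bilateral competition} if every item is contested by at most two multi-item buyers.
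\end{definition}

This holds, for example, if each item has positive marginal value for at most two multi-item buyers.

\subsection{Gross substitutes}

A valuation satisfies \textbf{gross substitutes} if, whenever $p\le p'$ and $X\in D_i(p)$, some bundle in $D_i(p')$ contains $\{e\in X:p_e=p'_e\}$. We assume this of all valuations.

A nonempty family $\B\subseteq2^E$ is a \textbf{generalized matroid} if, for all $X,Y\in\B$ and $e\in X\setminus Y$, either $X-e$ and $Y+e$ belong to $\B$, or $X-e+f$ and $Y+e-f$ belong to $\B$ for some $f\in Y\setminus X$. For $r\in\R^E$, let $\B[r]$ be the family of members of $\B$ that minimize $r(X)$. We call $\B[r]$ a \textbf{face} of $\B$. Every one-member subfamily is a face. Since $\B$ is finite,
\begin{equation}\label{layer}
\B[r+\varepsilon r']=(\B[r])[r']\qquad\text{for all sufficiently small }\varepsilon>0.
\end{equation}

We use the following known facts.

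\begin{lemma}\label{lma_known}
\begin{description}
\item[(i)] Under gross substitutes, every demand family $D_i(p)$ is a generalized matroid.
\item[(ii)] Faces of generalized matroids are generalized matroids. So are, when nonempty, the family of disjoint unions $X_1\cup\dots\cup X_k$ with each $X_j$ in a given generalized matroid $\B_j$, and the family $\{Y\subseteq N:L\cup Y\in\B\}$, where $\B$ is a generalized matroid and $L\cap N=\emptyset$.
\item[(iii)] If $\B$ is a generalized matroid and $d(X)=\min_{Y\in\B}|X\triangle Y|$, then the strictly increasing valuation $2|X|-d(X)+d(\emptyset)$ satisfies gross substitutes.
\item[(iv)] For generalized matroids $\B_i$ on $E$, the polytope
\[
\Big\{(x_i)_{i\in I}: x_i\in\operatorname{conv}\B_i\text{ for all }i,\ \sum_i x_i=\mathbf 1\Big\}
\]
has integral vertices.
\end{description}
\end{lemma}

Parts (i)--(iii) follow from the equivalence of gross substitutes and M$^\natural$-concavity \citep{FY03} and from the closure of M$^\natural$-concavity under taking maximizers, restriction, convolution and addition of linear functions \citep[Chapters 4 and 6]{M03}. In (iii), $-d$ is the convolution of the indicator of $\B$ with a separable concave function. Part (iv) is the intersection theorem for generalized polymatroids \citep{FT88}, applied to the product of the sets $\operatorname{conv}\B_i$ and the base polytope of a partition matroid.

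\subsection{Quota buyers}

Buyer $i$ is a \textbf{quota buyer} if there are item values $w\in\R_+^E$, a laminar family $\mathcal K\subseteq 2^E$ of categories, and integers $b_K\ge0$ such that
\[
v_i(X)=\max\{w(Y):Y\subseteq X,\ |Y\cap K|\le b_K\text{ for all }K\in\mathcal K\}.
\]
Laminarity means that any two categories are disjoint or nested. These valuations are weighted matroid rank functions and satisfy gross substitutes.

\begin{definition}
The quota on $K$ is \textbf{undecided} if $|X_i\cap K|=b_K$ in some lean efficient allocation and $|X_i\cap K|<b_K$ in another.
\end{definition}

\section{Analysis of ties}\label{Sec_ties}

\subsection{Tie systems}

A \textbf{tie system} on a set $E$ is a family $(\B_i)_{i\in I}$ of generalized matroids on $E$ that admits a \textbf{partition}, by which we mean disjoint bundles $X_i\in\B_i$ with union $E$. A bundle is \textbf{legal} for $i$ if she receives it in some partition. Let $U_i$ be the union and $L_i$ the intersection of her legal bundles. In the system, $i$ \textbf{contests} the items of $U_i\setminus L_i$, and she is \textbf{active} if that set is nonempty.

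\begin{definition}
A vector $r\in\R^E$ is a \textbf{selector} if, for every $i$, all members of $\B_i[r]$ are legal for $i$.
\end{definition}

Different buyers' selected bundles may come from different partitions. The next two lemmata translate between selectors and prices.

\begin{lemma}\label{lma_market}
Every market with at least one buyer has a tie system $(\B_i)_{i\in I}$ on some $E_0\subseteq E$ with the following properties.
\begin{description}
\item[(i)] Every partition is a lean efficient allocation of the market.
\item[(ii)] If $i$ is a unit-demand buyer, every member of $\B_i$ has at most one item. If $i$ is a quota buyer, $\B_i$ is a face of the family of subsets of $E_0$ that respect her quotas.
\item[(iii)] If the system has a selector, then there is $p\in\R_+^E$ such that, for every $i$, each bundle in $D_i(p)$ is legal for $i$.
\end{description}
\end{lemma}

\begin{lemma}\label{lma_converse}
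If every two-buyer market has an optimal dynamic pricing, then every two-buyer tie system has a selector.
\end{lemma}

Our basic tool is the following form of the second welfare theorem.

\begin{lemma}\label{lma_support}
Given a tie system and vectors $w_i\in\R^E$, there is $\pi\in\R^E$ such that, in every partition maximizing $\sum_iw_i(X_i)$, each $X_i$ maximizes $w_i(X)-\pi(X)$ over $\B_i$.
\end{lemma}

\subsection{Subsystems}\label{Sec_sub}

A \textbf{description} of $\B_i$ is a finite list of inequalities $a_k\cdot x\le\beta_k$ which, together with $0\le x\le1$, defines $\operatorname{conv}\B_i$. An inequality on the list is \textbf{undecided} if it is tight at one legal bundle and slack at another. Buyer $i$ is \textbf{simple} if $\B_i$ has a description with at most one undecided inequality. The bounds $0\le x\le 1$ are not counted.

A \textbf{subsystem} is a tie system obtained by replacing each $\B_i$ with one of its faces. Its partitions are partitions of the original system. Passing to a subsystem therefore creates no new legal bundles, contests or active buyers. It also keeps simple buyers simple. Indeed, a description of $\B_i[r]$ is obtained by adding the inequality $r\cdot x\le\min_{X\in\B_i}r(X)$, which is tight throughout the face, and none of the old inequalities can become undecided.

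Fix a set $J\subseteq I$ such that $|X|\le1$ for all $i\in J$ and $X\in\B_i$. The system is \textbf{trimmed} if $L_i\subseteq X\subseteq U_i$ for all $i\in I$ and $X\in\B_i$, and every member of $\B_i$ is legal when $i\in J$.

\begin{lemma}\label{lma_trim}
Every tie system has a trimmed subsystem with the same partitions. It can be chosen so that, if it has a selector, then so does the original system.
\end{lemma}

\subsection{Two buyers}

\begin{proposition}\label{prop_two}
A two-buyer tie system $(\B,\C)$ on a set $N$ has a selector if the first buyer is simple.
\end{proposition}

\begin{proof}
Fix a description $a_k\cdot x\le\beta_k$ of $\B$ with at most one undecided inequality. Choose a legal bundle $A\in\B$ at which that inequality, if there is one, is tight. Then every inequality on the list that is tight at some legal bundle is tight at $A$.

Let $\sigma_e=-1$ for $e\in A$ and $\sigma_e=1$ for $e\notin A$. Choose a legal bundle $A'\in\B$ that maximizes $\sigma(A')$, or equivalently $|A\triangle A'|$. Apply Lemma \ref{lma_support} with weights $\sigma$ and $0$. It gives $\pi$ such that $N\setminus A'\in\C[\pi]$ and $A'$ maximizes $(\sigma-\pi)\cdot x$ over $\operatorname{conv}\B$. By linear programming duality,
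\begin{equation}\label{kkt}
\sigma-\pi=\sum_k\lambda_ka_k+\mu,
\end{equation}
where $\lambda\ge0$ is supported on inequalities tight at $A'$, $\mu_e\ge0$ for $e\in A'$, and $\mu_e\le0$ for $e\notin A'$. The inequalities with $\lambda_k>0$ are also tight at $A$. Define
\[
s=-\sum_k\lambda_ka_k-\nu,\qquad\text{where}\qquad
\nu_e=\begin{cases}
\phantom{-}1/2,& e\in A\cap A',\\
\phantom{-}2,& e\in A\setminus A',\\
-2,& e\in A'\setminus A,\\
-1/2,& e\notin A\cup A'.
\end{cases}
\]

The vector $\nu$ is positive on $A$ and negative elsewhere. Hence every $X\in\B$ other than $A$ satisfies
\[
s(X)-s(A)=\sum_k\lambda_k(\beta_k-a_k\cdot X)+\nu(A)-\nu(X)>0,
\]
and $\B[s]=\{A\}$.

By (\ref{kkt}), $s-\pi=\mu-\sigma-\nu$. This vector is at least $1/2$ on $A\cap A'$ and at least $1$ on $A'\setminus A$. It is at most $-1$ on $A\setminus A'$ and at most $-1/2$ outside $A\cup A'$. Thus $N\setminus A'$ is the unique subset of $N$ minimizing $s-\pi$. Since it also belongs to $\C[\pi]$, we have $\C[s]=\{N\setminus A'\}$. Both selected bundles are legal.
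\end{proof}

\section{The pricing scheme}\label{Sec_scheme}

We say that buyer $h$ can be \textbf{frozen} in a tie system if there is a subsystem in which $h$ is inactive and such that, if the subsystem has a selector, then so does the system. We construct a selector by freezing the active buyers one at a time.

\subsection{Freezing a unit-demand buyer}

\begin{lemma}\label{lma_unit}
In a trimmed system, every $h\in J$ can be frozen.
\end{lemma}

\begin{proof}
Take a partition $(A_i)_{i\in I}$ and let $r$ be the incidence vector of $A_h$. For $i\ne h$, the face $\B_i[r]$ consists of the bundles in $\B_i$ that avoid $A_h$, and it contains $A_i$. These faces and $\{A_h\}$ form a subsystem in which $h$ is inactive. Let $r'$ be a selector of the subsystem. By (\ref{layer}), $r+\varepsilon r'$ selects only legal bundles for every $i\ne h$ when $\varepsilon$ is small. It does so for $h$ as well, because all members of $\B_h$ are legal.
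\end{proof}

\subsection{Freezing a buyer with one rival per item}

Let $h$ be a buyer in a trimmed system and put $N=U_h\setminus L_h$. Every member of $\B_h$ has the form $L_h\cup Y$ with $Y\subseteq N$. Define
\begin{align*}
\B&=\{Y\subseteq N:L_h\cup Y\in\B_h\},\\
\C&=\{Z\subseteq N:(E\setminus U_h)\cup Z\text{ is a disjoint union of bundles }X_i\in\B_i,\ i\ne h\}.
\end{align*}
We have $Y\in\B$ and $N\setminus Y\in\C$ exactly when $L_h\cup Y$ is legal for $h$. By Lemma \ref{lma_known}(ii), $(\B,\C)$ is therefore a two-buyer tie system on $N$. We call it the \textbf{pooled system} of $h$. If $h$ is simple, she is simple in the pooled system too: substitute the fixed coordinates outside $N$ into her description.

\begin{proposition}\label{prop_freeze}
Consider a trimmed system and a buyer $h$. Suppose each item contested by $h$ is contested by at most one other buyer, and the pooled system of $h$ has a selector. Then $h$ can be frozen.
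\end{proposition}

\begin{proof}
Let $s\in\R^N$ be a selector of the pooled system. By (\ref{layer}), a small generic perturbation of $s$ is again a selector. We may thus assume $\B[s]=\{A\}$ and $\C[s]=\{Z\}$. The bundles $L_h\cup A$ and $H=L_h\cup(N\setminus Z)$ are both legal for $h$. Let $\mathcal P$ be the nonempty set of partitions that give $H$ to $h$.

\emph{Step 1: the rivals' shares of $N$ are fixed on $\mathcal P$.} For $i\ne h$, put $N_i=N\cap U_i$. Buyer $i$ contests every item of $N_i$, since each goes to $i$ in one partition and to $h$ in another. The sets $N_i$ are therefore disjoint. As the system is trimmed, $X\cap N\subseteq N_i$ for every $X\in\B_i$. Consequently,
\begin{equation}\label{share}
X_i\cap N=Z\cap N_i\qquad\text{for all }(X_j)_{j\in I}\in\mathcal P\text{ and all }i\ne h.
\end{equation}

\emph{Step 2: extending $s$ to all items.} Form an auxiliary tie system by replacing $\B_h$ with the generalized matroid $\{L_h\cup Y:Y\subseteq N\}$. Give $h$ the weights $s$ on $N$, and set all other weights to zero. If the other buyers together receive the subset $Z'$ of $N$, then $Z'\in\C$ and the total weight is $s(N)-s(Z')$. Every partition in $\mathcal P$ thus has maximum weight. Lemma \ref{lma_support} gives $\pi\in\R^E$ such that
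\begin{equation}\label{supported}
X_i\in\B_i[\pi]\qquad\text{for all }(X_j)_{j\in I}\in\mathcal P\text{ and all }i\ne h,
\end{equation}
and such that $N\setminus Z$ maximizes $s-\pi$ over all subsets of $N$. The last property says that $\pi_e\ge s_e$ on $Z$ and $\pi_e\le s_e$ on $N\setminus Z$. For $\eta>0$, define
\[
r_e=\begin{cases}
s_e-\eta,& e\in Z,\\
s_e+\eta,& e\in N\setminus Z,\\
\pi_e,& e\notin N.
\end{cases}
\]
The members of $\B_h$ agree outside $N$, and $\B[s]=\{A\}$. We can therefore choose $\eta$ so small that $\B_h[r]=\{L_h\cup A\}$.

\emph{Step 3: the subsystem.} The vector $r-\pi$ is negative on $Z$, positive on $N\setminus Z$, and zero elsewhere. Let $i\ne h$. Every member of $\B_i$ meets $N$ inside $N_i$, so a member that meets $N$ in $Z\cap N_i$ minimizes $r-\pi$ over $\B_i$. By (\ref{share}) and (\ref{supported}), $X_i\in\B_i[r]$ for every partition in $\mathcal P$. The faces $\B_i[r]$ for $i\ne h$, together with $\{H\}$ for $h$, thus form a subsystem in which $h$ is inactive.

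Let $r'$ be a selector of this subsystem, and take $\varepsilon>0$ small. For $i\ne h$, (\ref{layer}) shows that $r+\varepsilon r'$ selects bundles that are legal in the subsystem, hence in the system. For $h$ it selects the legal bundle $L_h\cup A$. So $r+\varepsilon r'$ is a selector.
\end{proof}

\subsection{The complete procedure}

Consider the following conditions on a tie system, with $J$ as in Section \ref{Sec_sub}.
\begin{description}
\item[(A)] Every item is contested by at most two buyers outside $J$.
\item[(B)] Whenever two buyers outside $J$ contest the same item, one of them is simple.
\end{description}
Both conditions pass to subsystems.

\bigskip
\noindent\textbf{A procedure for constructing a selector}

\medskip
\noindent In each round, trim the current system by Lemma \ref{lma_trim}. Then do the first of the following that applies.
\begin{description}
\item[(i)] If no buyer is active, stop.
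\item[(ii)] If some buyer in $J$ is active, freeze her by Lemma \ref{lma_unit}.
\item[(iii)] Choose an active buyer, a simple one if possible, and freeze her by Proposition \ref{prop_freeze}.
\end{description}

\begin{proposition}\label{prop_selector}
A tie system satisfying (A) and (B) has a selector. If every two-buyer tie system has a selector, then (A) alone suffices.
\end{proposition}

\begin{proof}
We check that case (iii) can be carried out. No buyer in $J$ contests an item at that point, so by (A) each item contested by the chosen buyer $h$ is contested by at most one other buyer. It remains to find a selector of the pooled system of $h$. In the second assertion this is assumed. For the first, note that some item is contested, and a contested item goes to different buyers in different partitions. It is therefore contested by two buyers outside $J$, and by (B) one of them is simple. Hence $h$ is simple, and Proposition \ref{prop_two} applies.

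Each freezing reduces the number of active buyers, so the procedure stops. The final system is trimmed and has $L_i=U_i$ for all $i$. Each of its families consists of a single legal bundle, so the zero vector is a selector. Going back through the rounds yields a selector of the original system.
\end{proof}

\begin{theorem}\label{thm_quota}
Consider a market with gross substitutes and bilateral competition. Suppose that, whenever two multi-item buyers contest the same item, one of them is a quota buyer with at most one undecided quota. Then the market has an optimal dynamic pricing.
\end{theorem}

\begin{theorem}\label{thm_reduce}
All markets with gross substitutes and bilateral competition have an optimal dynamic pricing if and only if all two-buyer markets with gross substitutes do.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm_quota} and \ref{thm_reduce}]
Two-buyer markets have bilateral competition, which gives one direction of Theorem \ref{thm_reduce}. We prove the other direction and Theorem \ref{thm_quota} by induction on the number of buyers.

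Take the tie system of Lemma \ref{lma_market}, and let $J$ be the set of unit-demand buyers. Its partitions are lean efficient allocations, so (A) holds. Laminar quota constraints, together with $0\le x\le1$, define an integral polytope. By Lemma \ref{lma_market}(ii), a quota buyer's family is therefore described by her quotas and one further inequality that is always tight. A quota that is undecided in the system is undecided in the market. The hypothesis of Theorem \ref{thm_quota} thus implies (B). Under the two-buyer hypothesis of Theorem \ref{thm_reduce}, every two-buyer tie system has a selector by Lemma \ref{lma_converse}. In either case, Proposition \ref{prop_selector} and Lemma \ref{lma_market}(iii) give prices at which every demanded bundle belongs to a lean efficient allocation.

Suppose buyer $i$ takes such a bundle $X$. Adding $X$ to any lean efficient allocation of the remaining market gives a lean efficient allocation of the original one. The remaining market consequently has no new contests and no new undecided quotas. Unit-demand and quota valuations keep their form when items are removed. The induction hypothesis applies.
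\end{proof}

For matroid rank valuations, the restriction on undecided quotas can be avoided when categories are disjoint. Say that a buyer \textbf{values} $e$ if $v_i(\{e\})=1$. A \textbf{partition matroid} is a direct sum of uniform matroids.

\begin{theorem}\label{thm_rank}
Suppose every valuation is a matroid rank function and every item is valued by at most two buyers. Suppose also that, whenever two buyers value the same item, one of them has a partition matroid. Then the market has an optimal dynamic pricing.
\end{theorem}

The two restrictions in Theorem \ref{thm_quota} enter at separate places. With two undecided quotas, there may be no legal bundle that fills both, and the multipliers in (\ref{kkt}) need not carry over from $A'$ to $A$. With three rivals for an item, (\ref{share}) can fail, and a discount meant for one rival may attract another. By Theorem \ref{thm_reduce}, a negative answer to the general question must come either from two buyers or from an item contested by at least three multi-item buyers.

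\section{Appendix}

\subsection{Proofs of Lemmata \ref{lma_market}--\ref{lma_trim}}

\begin{proof}[Proof of Lemma \ref{lma_market}]
Let $W(S)$ be the largest welfare attainable with the items in $S$. Choose an inclusion-minimal $E_0$ with $W(E_0)=W(E)$, and choose $\delta>0$ such that
\[
W(S)+\delta|E_0\setminus S|<W(E_0)\qquad\text{for all }S\subsetneq E_0.
\]
Restrict the market to $E_0$ and add a buyer with valuation $\delta|X|$. Every efficient allocation of this enlarged market distributes all of $E_0$ among the original buyers. The enlarged market has equilibrium prices $q$ \citep{KC82}, and these support every efficient allocation \citep[Lemma 6]{GS99}. The added buyer demands the empty set, so $q_e\ge\delta$ for all $e\in E_0$.

For $i\in I$, let $\B_i$ be $i$'s demand at $q$ among subsets of $E_0$. These families form a tie system by Lemma \ref{lma_known}(i). Every partition has welfare $q(E_0)+\sum_i\max_{X\subseteq E_0}\{v_i(X)-q(X)\}$. Since one partition is efficient, all are. They are lean by the minimality of $E_0$. This proves (i).

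Because $q$ is strictly positive, a demanded bundle contains no item whose removal leaves its value unchanged. A unit-demand buyer therefore demands at most one item. A quota buyer demands exactly those quota-respecting bundles that maximize $w-q$. This proves (ii).

Let $r$ be a selector. Put $p=q+tr$ on $E_0$, and price every other item above $\max_iv_i(E)$. For small $t>0$, these prices are positive and $D_i(p)=\B_i[r]$ for every $i$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lma_converse}]
Let $(\B_1,\B_2)$ be a tie system on $N$. Put $d_i(X)=\min_{Y\in\B_i}|X\triangle Y|$ and $v_i(X)=2|X|-d_i(X)+d_i(\emptyset)$. By Lemma \ref{lma_known}(iii), this defines a market with strictly increasing gross-substitute valuations. Its efficient allocations distribute all items and minimize $d_1(X_1)+d_2(X_2)$. They are thus exactly the partitions of the system.

Let $p$ be the first price vector of an optimal dynamic pricing, and put $s_e=p_e-2$. Every bundle in $D_i(p)$ is legal, so buyer $i$ attains her maximum utility within $\B_i$. On $\B_i$, her utility is $d_i(\emptyset)-s(X)$. Hence $\B_i[s]\subseteq D_i(p)$, and $s$ is a selector.
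\end{proof}

\begin{proof}[Proof of Lemma \ref{lma_support}]
Let $V$ be the maximum weight of a partition. By Lemma \ref{lma_known}(iv), $V$ is also the maximum of $\sum_iw_i\cdot x_i$ subject to $x_i\in\operatorname{conv}\B_i$ and $\sum_ix_i=\mathbf 1$. Optimal multipliers $\pi$ for the equations satisfy
\[
V=\pi(E)+\sum_i\max_{X\in\B_i}\{w_i(X)-\pi(X)\}.
\]
A maximum-weight partition has $V=\pi(E)+\sum_i(w_i(X_i)-\pi(X_i))$. Each $X_i$ must therefore attain the corresponding maximum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lma_trim}]
Let $\theta_i=1$ if $i\in J$ and the empty bundle is not legal for $i$, and let $\theta_i=0$ otherwise. The function
\[
\ell_i(X)=|X\setminus U_i|+|L_i\setminus X|+\theta_i(1-|X|)
\]
is affine in the incidence vector of $X$. It is nonnegative on $\B_i$ and zero on legal bundles. Apply Lemma \ref{lma_support} to the linear parts of the $\ell_i$. All partitions have the same weight, so we obtain $\pi$ such that
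\[
\pi(Y)\ge\pi(X)+\ell_i(Y)\qquad\text{for every legal }X\text{ and every }Y\in\B_i.
\]
The face $\B_i[\pi]$ thus contains all legal bundles, and $\ell_i$ vanishes on it. These faces form a subsystem with the same partitions, and each member of $\B_i[\pi]$ lies between $L_i$ and $U_i$.

Let $i\in J$. A singleton in $\B_i[\pi]$ is contained in $U_i$ and is therefore legal. The empty bundle belongs to $\B_i[\pi]$ only if $\theta_i=0$, in which case it is legal. So the subsystem is trimmed. If $r'$ is a selector for it, then by (\ref{layer}) $\pi+\varepsilon r'$ is a selector for the original system when $\varepsilon$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm_rank}}

The hypotheses survive the removal of buyers and items, so it suffices to find the first prices. We use BKK's device of discounting the items on which the buyers' bases overlap.

Choose a basis $B_i$ of each buyer's matroid so that $S=\bigcup_iB_i$ is as large as possible. The largest attainable welfare is $|S|$. Let $T$ be the set of items that lie in two of these bases. Since no item is valued by three buyers, the items of $T$ that $i$ values are exactly those in $T\cap B_i$. Define
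\[
\B_i=\{X\subseteq S\setminus T: X\cup(T\cap B_i)\text{ is a basis of $i$'s matroid}\}.
\]
This is the family of bases of a minor of $i$'s matroid, and the sets $B_i\setminus T$ form a partition. The resulting tie system satisfies (A) with $J=\emptyset$. If $i$ has a partition matroid, then $\operatorname{conv}\B_i$ is given by $0\le x\le1$ and one equation for each class, so $i$ is simple. Hence (B) holds, and Proposition \ref{prop_selector} provides a selector $r$.

Charge $2$ for each item outside $S$, $1/4$ for each item in $T$, and $1/2+tr_e$ for each $e\in S\setminus T$, where $t>0$ is so small that the last prices lie in $(1/4,1)$. Buyer $i$ demands exactly the cheapest bases of her matroid contained in $S$. The set $T\cap B_i$ is independent, and its items are strictly cheaper than all other items she values. Every demanded bundle therefore has the form $(T\cap B_i)\cup X_i$ with $X_i\in\B_i$. The members of $\B_i$ have equal size, so $X_i\in\B_i[r]$.

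Extend $X_i$ to a partition $(X_j)_{j\in I}$ of $S\setminus T$. Give $T\cap B_i$ to $i$, and give each remaining item of $T$ to a buyer $j$ whose basis $B_j$ contains it. Every buyer receives an independent set, and all of $S$ is allocated. The allocation is efficient and gives $i$ the bundle she demanded. \qed

\end{document}
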